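# Error Exponents of Sequential and Fixed-Length Universal Classification on Large Alphabets

Claude

*Autonomous unpublished manuscript*

**Abstract.** A testing sequence must be attributed to one of two unknown distributions, each represented by a training sequence. On a fixed alphabet, Gutman found the optimal trade-off between the two error exponents, and sequential sampling is known to remove it. This theory fails once the alphabet size $k$ is comparable to the sample size $n$. We determine the optimal fixed-length and fully sequential error exponents for each pair of distributions, uniformly in the alphabet size. They are the values of one single-letter convex program over Poisson mixtures, and they are attained by polynomial-time tests that know nothing about the distributions. The bounds hold at finite $n$ and allow rare and frequent symbols together. When all probabilities are of order $1/k$ and the distributions are a fixed distance apart, they are asymptotically exact for every $k=o(n^2/\log^{30}n)$. Up to the logarithm, this is the whole range in which classification is possible. Sequential sampling removes the trade-off throughout this range. The classical formulas survive for $k=o(n)$. For $k$ proportional to $n$, the optimal exponent falls strictly below the Rényi divergence, and a training sequence that is useless in Gutman's theory strictly improves it.

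## I. Introduction

When two distributions $P_0,P_1$ are known, a fixed-length test must trade one error exponent against the other, whereas Wald's sequential test [1] attains both extremes at once. In classification with empirically observed statistics, the distributions are unknown. The decision maker has $n$ testing samples and $\alpha n,\beta n$ training samples from $P_0,P_1$. Ziv [2] and Gutman [3] found the optimal fixed-length trade-off, and Levitan and Merhav [4] allowed distribution-dependent constraints. Hsu, Li and Wang [5] and Li and Wang [6] showed that Wald's phenomenon persists. One sequential test, with expected stopping time at most $n$, attains both extreme exponents, namely the Rényi divergences $D_{\beta/(1+\beta)}(P_1\|P_0)$ and $D_{\alpha/(1+\alpha)}(P_0\|P_1)$.

These results rest on the method of types, which needs an alphabet much smaller than the sample. In that regime the training sequences essentially reveal the distributions. Li and Wang end [6] by asking about growing alphabets, computationally simpler tests, and finite-sample guarantees. What are the optimal exponents when the distributions cannot be learned, and does sequentiality still remove the trade-off?

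We answer these questions for the fixed-length and fully sequential setups. Let $\Pi_v$ be the law of three independent Poisson variables with mean vector $v$. Choose a symbol $x$ uniformly from the $k$ letters, and put $U=n(P_1(x),\alpha P_0(x),\beta P_1(x))$. Apart from rounding of the sample sizes, the answer is
$$
E_1(P,\lambda)=k\inf\Big\{D(P_{J|U}\|\Pi_U\mid P_U):\ \mathbb EJ=\mathbb EU,\ \ \inf_\nu D\big(P_J\,\big\|\textstyle\int\Pi_v\,d\nu(v)\big)\le \lambda/k\Big\},
$$
where $\nu$ ranges over distributions of vectors of the form $(p,\alpha p,\beta q)$. The function $E_0$ is defined symmetrically. We prove the following, with an explicit remainder.

- A fixed-length test whose type-I error is always at most $e^{-\lambda}$ can attain type-II error $e^{-E_1(P,\lambda)}$ at every pair $P$, and cannot guarantee less.
- One sequential test attains the errors $e^{-E_0(P,0)}$ and $e^{-E_1(P,0)}$ together at every pair, and neither can be improved.
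- Both tests threshold the deviance of a nonparametric Poisson mixture fit, which is computable in polynomial time.

We also treat arbitrary distribution-dependent type-I constraints, as in [6].

The proofs replace types by fingerprints, which record how many symbols have each vector of counts. Two difficulties are absent from the fixed-alphabet theory. First, a sequential test can be forced to stop only on typical fingerprints, and these lie near a thin set of Poisson mixtures. We control their distance to that set by a transport inequality that scales with the number of repeated observations. Second, the convex program can split a frequent symbol fractionally, and one such symbol may carry a constant share of the exponent. A rounding lemma shows that this creates no first-order gap.

### A. Related works

Further fixed-alphabet results concern second-order terms [7], semi-sequential tests [8], and two-sample testing [9], [10].

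For probabilities of order $1/k$, Kelly *et al.* [11] showed that consistent classification requires $k=o(n^2)$, that it is possible in this range, and that the generalized likelihood ratio test can already fail for linear $k$. Huang and Meyn [12] found that the minimax log-error has order $n^2/k$ when $n=o(k)$, without matching constants. They left mixtures of rare and frequent symbols open. Minimax sample complexities are known up to constant factors [13], [14]. To our knowledge, the exact exponents at an individual pair were not known beyond $k=o(n)$.

Several of our tools come from elsewhere. Acharya *et al.* [15] built universal tests on the fact that joint fingerprints are subexponentially many. Their tests compete with the best label-invariant test after a polynomial increase in sample size. Lemma 1 below is a version of the convex approximations to profile probabilities in [16], [17], which also round fractional solutions. The mixture fit is that of Kiefer and Wolfowitz [18], and its variational form is related to [19]. Lemma 2 follows the method of Marton [20] and of Bobkov and Götze [21]. Repeating an inconclusive round is the device of Yamamoto and Itoh [22].

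### B. Organization

Section II sets up the problem and Section III states four lemmas on fingerprints. Section IV gives the main results and compares them with the fixed-alphabet theory. Converses are proved in Section V and achievability in Section VI. Sections VII and VIII contain the discussion and conclusion. The remaining proofs are in the appendices.

### C. Notation

Logarithms are natural, $\mathbb N$ contains $0$, and $|\cdot|$ is the $\ell_1$ norm. Vector inequalities are coordinatewise. The positive constants $c,C$ depend only on $\alpha,\beta$ and may change between occurrences. Throughout, $n\ge n_0(\alpha,\beta)$ and $2\le k\le e^{\sqrt n}$.

## II. Problem Formulation

### A. Binary classification

Let $|\mathcal X|=k$ and fix $\alpha,\beta>0$. A *pair* $P=(P_0,P_1)$ consists of any two distributions on $\mathcal X$. Under ground truth $\theta\in\{0,1\}$, three independent i.i.d. sequences have laws $P_\theta,P_0,P_1$. We index them by $i\in\{*,0,1\}$. At time $t$, their first $t,\lceil\alpha t\rceil,\lceil\beta t\rceil$ samples are available. Write
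$$N=(N_*,N_0,N_1)=(n,\lceil\alpha n\rceil,\lceil\beta n\rceil).$$
A *sequential* test, possibly randomized, outputs an estimate of $\theta$ at a stopping time $\tau$. A *fixed-length* test has $\tau=n$. The constraint on a sequential test is
$$\mathbb E_\theta[\tau\mid P]\le n+\tfrac12,\qquad \theta=0,1. \tag{1}$$
The half sample only spares us from shifting $n$ by one.

Let $\pi_\theta(P)$ be the error probability under $\theta$, and let $\bar\pi_\theta(P)$ be its average over the $k!$ simultaneous relabelings of $P_0$ and $P_1$. Our upper bounds hold for $\pi_\theta$ itself. Our lower bounds concern $\bar\pi_\theta$ and assume no symmetry of the test. They therefore limit every guarantee that does not depend on the names of the symbols, including any guarantee stated through a divergence between $P_0$ and $P_1$.

Remainders are expressed through
$$
\omega_x=\min_{l=1,2}\big(nP_0(x)+nP_1(x)\big)^l,\qquad m(P)=\sum_x\omega_x+\log^2(nk),
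$$
$$
\Lambda(P)=\log\frac{n}{\min_{\theta,x}P_\theta(x)},\qquad R(P)=m(P)^{9/10}\Lambda(P)^3 .
$$
The sum $\sum_x\omega_x\le 2n$ measures the number of samples whose symbol is seen more than once.

### B. Fingerprints and rate functions

A *source* is a triple $S=(S_*,S_0,S_1)$ of distributions, with *intensities* $u_x=(N_iS_i(x))_i$. A pair $P$ gives the sources $P^\theta=(P_\theta,P_0,P_1)$. Their intensities lie in the cones
$$\mathcal C_\theta=\{v\in\mathbb R_+^3:\ v_*/N_*=v_\theta/N_\theta\}.$$

Let $J(x)\in\mathbb N^3$ count the occurrences of $x$ in the three sequences at time $n$. The observed *fingerprint* is $\hat M=\frac1k\sum_x\delta_{J(x)}$. Let $\mathcal M$ be the set of probability measures on $\mathbb N^3$ with mean $N/k$. The possible fingerprints form the subset $\mathcal F\subset\mathcal M$ on which $kM$ is integer-valued. Put $M_S=\frac1k\sum_x\Pi_{u_x}\in\mathcal M$ and $\nu\Pi=\int\Pi_v\,d\nu(v)$. Define
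$$
F(M\|S)=\inf\Big\{\sum_xD(W_x\|\Pi_{u_x}):\ \frac1k\sum_xW_x=M\Big\},\qquad
G_\theta(M)=\inf_{\nu\text{ on }\mathcal C_\theta}kD(M\|\nu\Pi),
$$
where $W_x$ and $\nu$ are probability measures. For $\lambda\ge0$, let
$$
E_\theta(P,\lambda)=\inf\{F(M\|P^\theta):\ M\in\mathcal M,\ G_{1-\theta}(M)\le\lambda\}. \tag{2}
$$
By joint convexity of divergence, $F$ and $G_\theta$ are convex in $M$. Hence $E_\theta$ is convex and nonincreasing in $\lambda$.

## III. Results for Fingerprints

Put
$$\psi(j)=|j|\mathbb 1\{|j|\ge2\},\qquad\sigma(M)=k\,\mathbb E_M\psi,\qquad r(M)=\big(\sigma(M)+\log^2(nk)\big)^{3/4}.$$
Write $\sigma(S)=\sigma(M_S)=\sum_x|u_x|(1-e^{-|u_x|})$. Then $\sigma(P^\theta)$ is within constant factors of $\sum_x\omega_x$. Let $d(M,M')$ be $k$ times the minimum of $\mathbb E|J-J'|$ over couplings of $M$ and $M'$. The following lemmas are proved in Appendix A.

**Lemma 1 (Probabilities).** *There is a constant $C_0$ for which the following hold.*

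*(a) $\sum_{M\in\mathcal F}e^{-C_0r(M)}\le n^{-5}$.*

*(b) For every source $S$ and $M\in\mathcal F$,*
$$e^{-F(M\|S)-Cr(M)}\le\mathbb P_S\{\hat M=M\}\le n^2e^{-F(M\|S)}.$$

*(c) Every pair $Q$ satisfies $G_\theta(M)\le F(M\|Q^\theta)$. If $M\in\mathcal F$, some pair $Q$ satisfies $F(M\|Q^\theta)\le G_\theta(M)+Cr(M)$.*

Parts (a) and (b) give, for every real $t$,
$$\mathbb P_S\{F(\hat M\|S)\ge t+C_0r(\hat M)\}\le n^{-3}e^{-t}. \tag{3}$$
We call $M\in\mathcal F$ *typical for $S$* if $F(M\|S)\le C_0r(M)$.

**Lemma 2 (Transport).** *For $M,M'\in\mathcal M$,*
$$\tfrac12|\sigma(M)-\sigma(M')|\le d(M,M')\le2\sigma(M)+2\sigma(M').$$
*For every source $S$, with $F=F(M\|S)$,*
$$d(M,M_S)\le C\big(\sqrt{\sigma(S)F}+F\big).$$
*In particular, $\sigma(M)\le C(\sigma(S)+F)$ and $\sigma(S)\le C(\sigma(M)+F)$.*

In the next two lemmas, $S$ is a source with $\log(n/S_i(x))\le\Lambda$ for all $i,x$. This forces $\Lambda\ge\log(nk)$.

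**Lemma 3 (Continuity).** *Let $M\in\mathcal M$. If $M'$ is a fingerprint, or equals $M_{S'}$ for some source $S'$, then*
$$F(M'\|S)\le F(M\|S)+C\Lambda\big(d(M,M')+1\big).$$

**Lemma 4 (Rounding).** *Let $M\in\mathcal M$ have finite $F(M\|S)$ and $G_0(M)$. There is a fingerprint at which each of $F(\cdot\|S)$ and $G_0$ exceeds its value at $M$ by at most $C\Lambda(\sigma(M)+1)^{4/5}$.*

We also use the Poisson rate function
$$\ell(v,y)=\sum_i\Big(y_i\log\frac{y_i}{v_i}-y_i+v_i\Big)\ge\sum_i(\sqrt{y_i}-\sqrt{v_i})^2 .$$
It is jointly convex, equals $D(\Pi_y\|\Pi_v)$, and satisfies $\Pi_v(j)\le e^{-\ell(v,j)}$. The function $g(y)=\min_{v\in\mathcal C_0}\ell(v,y)$ is convex. Its minimizer is $v(y)=(N_*p,N_0p,y_1)$ with $p=(y_*+y_0)/(N_*+N_0)$. For every $\nu$ on $\mathcal C_0$,
$$\nu\Pi(j)\le e^{-g(j)}. \tag{4}$$

## IV. Main Results on Universal Classification

A converse for one error probability must exclude tests that ignore the other. A weak requirement is enough. Call a pair *separated* if a single symbol already tells its two distributions apart:
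$$\max_x\ n\big(\sqrt{P_0(x)}-\sqrt{P_1(x)}\big)^2\ge m(P)^{4/5}.$$
Call a test *reliable* if $\bar\pi_0(P),\bar\pi_1(P)\le n^{-2}$ at every separated pair. Any fixed pair with $P_0\ne P_1$ is separated for large $n$. Reliability thus plays the role that efficiency plays in [6].

**Theorem 1 (Fully sequential).** *There is a reliable sequential test that satisfies (1) at every pair and has*
$$\pi_\theta(P)\le\exp\{-E_\theta(P,0)+CR(P)\},\qquad\theta=0,1,$$
*at every pair of full support. Its expected running time is polynomial in $n$.*

*Conversely, every reliable sequential test that satisfies (1) at every pair has*
$$\bar\pi_\theta(P)\ge\exp\{-E_\theta(P,0)-CR(P)\},\qquad\theta=0,1,$$
*at every pair of full support.*

**Theorem 2 (Fixed-length).** *Let $\lambda\ge1$. There is a fixed-length test with $\pi_0\le e^{-\lambda}$ at every pair and*
$$\pi_1(P)\le\exp\{-E_1(P,\lambda)+CR(P)\}$$
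*at every pair of full support. Its running time is polynomial in $n$.*

*Conversely, every fixed-length test with $\bar\pi_0\le e^{-\lambda}$ at every pair has*
$$\bar\pi_1(P)\ge\exp\{-E_1(P,\lambda)-CR(P)\}$$
*at every pair of full support.*

Thus $E_1(P,0)$ is the best fixed-length type-II exponent when the type-I error is merely kept below a constant. The sequential test attains it together with its counterpart $E_0(P,0)$.

Next we allow the constraint to depend on the distributions. Let $\mathcal D$ be a set of pairs, closed under relabeling, whose probabilities are all at least $\varepsilon$. Let $\lambda:\mathcal D\to[0,\infty)$ be invariant under relabeling. All of these may depend on $n$. Put
$$\Omega=\{M\in\mathcal M:\ F(M\|Q^0)<\lambda(Q)\text{ for some }Q\in\mathcal D\},\qquad
\mathcal S=\{Q^\theta:\ Q\in\mathcal D,\ \theta=0,1\},$$
$$E_{\rm fix}(P)=\inf_{M\in\Omega\cap\mathcal F}F(M\|P^1),\qquad
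E_{\rm seq}(P)=\inf_{S\in\mathcal S:\,M_S\in\Omega}F(M_S\|P^1).$$

**Theorem 3 (Distribution-dependent constraints).** *Let $R_\varepsilon=Cn^{7/8}\log(n/\varepsilon)$ with $C$ large enough. Consider either fixed-length tests and $E=E_{\rm fix}$, or sequential tests satisfying (1) on $\mathcal D$ and $E=E_{\rm seq}$. Some test has*
$$\pi_0(P)\le e^{-\lambda(P)+R_\varepsilon},\qquad \pi_1(P)\le e^{-E(P)+R_\varepsilon}\qquad(P\in\mathcal D).$$
*Conversely, if $\bar\pi_0(Q)\le e^{-\lambda(Q)-R_\varepsilon}$ whenever $\lambda(Q)>0$, then $\bar\pi_1(P)\ge e^{-E(P)-R_\varepsilon}$ for all $P\in\mathcal D$.*

In $E_{\rm seq}$, the sources $Q^0$ and $Q^1$ give the counterparts of the Rényi term and the term $\kappa$ in [6, Theorem 1].

### A. Comparison

The following propositions concern pairs of full support and are proved in Appendix B.

*1) Range of exactness.* Put $\Delta_x=(P_0(x)-P_1(x))/(P_0(x)+P_1(x))$.

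**Proposition 1.** *For $\theta=0,1$, we have $E_\theta(P,0)\ge c\big(\sum_x\omega_x\Delta_x^2\big)^2\big/\sum_x\omega_x$.*

Consider a sequence of problems in which the $\omega$-weighted average of $\Delta_x^2$ is bounded away from zero and $\sum_x\omega_x/\Lambda^{30}\to\infty$. Then $R(P)=o(E_\theta(P,0))$, so Theorem 1 gives
$$-\log\pi_\theta=(1+o(1))\,E_\theta(P,0),$$
and Theorem 2 gives the trade-off curve to the same additive accuracy. No relation between the frequencies of different symbols is needed.

In particular, suppose all probabilities are of order $1/k$ and $\|P_0-P_1\|_1$ is bounded away from zero. The first condition then follows from Cauchy–Schwarz, and $\sum_x\omega_x\asymp\min\{n,n^2/k\}$. The results are therefore exact whenever $k=o(n^2/\log^{30}n)$.

*2) Sublinear alphabets.* Let $\alpha_n=N_0/n$. Gutman's exponent is
$$e_G(t)=\min\{D(Q\|P_1)+\alpha_nD(Q_0\|P_0):\ \mathrm{GJS}(Q_0,Q)\le t\},$$
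where $\mathrm{GJS}(Q_0,Q)=\min_{\bar Q}\{D(Q\|\bar Q)+\alpha_nD(Q_0\|\bar Q)\}$. Its endpoint $e_G(0)=D_{\alpha_n/(1+\alpha_n)}(P_0\|P_1)$ is the sequential exponent of [5], [6].

**Proposition 2.** *If $k\le n$, then for all $\lambda\ge0$,*
$$0\le e_G(\lambda/n)-\frac{E_1(P,\lambda)}n\le C\max_x\Big|\log\frac{P_0(x)}{P_1(x)}\Big|\sqrt{\frac kn\log\frac{en}k}.$$

*3) Linear alphabets.* Let $E_1'(P)$ be the value of the program for $E_1(P,0)$ after deleting the coordinate of the $P_1$-training sequence.

**Proposition 3.** *Let $P_0\ne P_1$.*

*(a) $0<E_1(P,0)<n\,e_G(0)$.*

*(b) $E_1(P,\lambda)<E_1(P,0)$ for every $\lambda>0$.*

*(c) If the values $P_1(x)$ are distinct, then $E_1(P,0)>E_1'(P)$.*

*(d) Suppose $\alpha n,\beta n$ are integers. Split each symbol into $t$ equiprobable symbols and multiply $n$ and $\lambda$ by $t$. Then every quantity compared in (a)–(c) is multiplied by $t$.*

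Along the sequence in (d), the ratio $k/n$ is constant and $R(P)=o(n)$. All these gaps are therefore gaps between error exponents. The Rényi formula fails, the fixed-length trade-off is strict, and the $P_1$-training sequence helps, although $\beta$ does not appear in $e_G$.

## V. Proof of the Converses

### A. Least favorable fingerprints

Fix a pair $P$ of full support. Write $m,\Lambda,R$ for its parameters and $E(\lambda)=E_1(P,\lambda)$. Set
$$b=m\Lambda^2,\qquad \rho=m^{4/5}\Lambda^2 .$$
Then $b^{3/4}\le\rho\le b$, $\Lambda\sqrt{b\rho}=R$, and $\Lambda b^{9/10}\le R$. In particular, $\sigma(M)\le Cb$ implies $r(M)\le C\rho$.

We have $G_0(M_{P^0})=0$ and $F(M_{P^1}\|P^1)=0$. Lemmas 2 and 3 therefore give
$$E(0)\le F(M_{P^0}\|P^1)\le C\Lambda m. \tag{5}$$

**Lemma 5.** *Fix $K\ge0$. The constants in (b) and (c) may depend on $K$.*

*(a) For every $\lambda\ge0$, there are a fingerprint $M$ and a pair $Q$ with*
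$$\sigma(M)\le Cb,\qquad F(M\|P^1)\le E(\lambda)+C\rho,\qquad F(M\|Q^0)\le\lambda+C\rho.$$

*(b) There is a separated pair $Q$ with $\sigma(Q^0)\le Cb$ and $F(M_{Q^0}\|P^1)\le E(K\rho)+CR$.*

*(c) For every $\lambda\ge0$, we have $E(\lambda)\le E(\lambda+K\rho)+CR$.*

*Proof.* (a) Take a feasible point $M'$ of (2) within $1$ of the infimum. By (5) and Lemma 2, $\sigma(M')\le C\Lambda m$. Lemma 4 rounds it to a fingerprint $M$ at a cost of at most $C\Lambda(\Lambda m)^{4/5}\le C\rho$ in both $F$ and $G_0$. Then $F(M\|P^1)\le Cb$, so $\sigma(M)\le Cb$. Lemma 1(c) supplies $Q$.

(b) Apply (a) with $\lambda=K\rho$ and call the resulting pair $\tilde Q$. Lemma 2 gives $\sigma(\tilde Q^0)\le Cb$ and $d(M,M_{\tilde Q^0})\le C\sqrt{b\rho}$.

Choose $x$ with $\tilde Q_0(x)\ge\tilde Q_1(x)$, and any $y\ne x$. For a constant $K'$ to be chosen, put $h=K'b^{9/10}$ and $\eta=\min\{1,h/n\}$. Define
$$Q_0=(1-\eta)\tilde Q_0+\eta\delta_x,\qquad Q_1=(1-\eta)\tilde Q_1+\eta\delta_y .$$
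The laws $\Pi_u,\Pi_{u'}$ can be coupled at mean distance $|u-u'|$. Hence $d(M_{\tilde Q^0},M_{Q^0})\le2\eta|N|\le Ch$. It follows that $\sigma(Q^0)$ and $m(Q)$ are at most $C(1+K')b$, with $C$ independent of $K'$.

If $\eta=1$, then $Q$ is separated because $m(Q)\le Cn$. Otherwise $Q_0(x)-Q_1(x)\ge h/n$ and $nQ_0(x)\le2m(Q)$, so
$$n\big(\sqrt{Q_0(x)}-\sqrt{Q_1(x)}\big)^2\ge\frac{h^2}{4nQ_0(x)}\ge\frac{K'^2b^{9/5}}{8m(Q)}\ge m(Q)^{4/5}$$
once $K'$ is large. Finally, $d(M,M_{Q^0})\le C(\sqrt{b\rho}+b^{9/10})$, and Lemma 3 gives the bound on $F$.

(c) The measure $M_{Q^0}$ is feasible for $\lambda=0$, so (b) gives $E(0)-E(K\rho)\le CR$. By convexity, $E(\lambda)-E(\lambda+K\rho)$ is nonincreasing in $\lambda$. ∎

### B. Converse of Theorem 1

Average the law of the data over all relabelings of a source. Two samples with the same fingerprint differ by a relabeling and by reorderings within the sequences, so they become equally likely. Consequently
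$$a_\theta(M)=\mathbb P\{\tau\le n,\ \text{the output is }\theta\mid\hat M=M\}$$
does not depend on the source. By Lemma 1(b), for every pair $Q$,
$$\bar\pi_\theta(Q)\ge a_{1-\theta}(M)\,e^{-F(M\|Q^\theta)-Cr(M)}. \tag{6}$$
Also, (1) and Markov's inequality give
$$\mathbb P\{\tau\le n\}\ge\frac1{2n+2}. \tag{7}$$

By symmetry it suffices to treat $\theta=1$. Take $Q$ from Lemma 5(b) with $K=0$. By (7) and reliability,
$$\mathbb E_{Q^0}\,a_0(\hat M)\ge\frac1{2n+2}-\frac1{n^2}\ge\frac1{3n}. \tag{8}$$
By (3), some $M$ typical for $Q^0$ has $a_0(M)\ge1/(4n)$.

Lemma 2 gives $\sigma(M)\le C(b+r(M))$. Since $r$ is sublinear in $\sigma$, this implies $\sigma(M)\le Cb$. Thus $F(M\|Q^0)\le C\rho$ and $d(M,M_{Q^0})\le C\sqrt{b\rho}$. Lemmas 3 and 5(b) now give $F(M\|P^1)\le E(0)+CR$. By (6),
$$\bar\pi_1(P)\ge e^{-E(0)-CR}.\qquad∎$$

### C. Converse of Theorem 2

Suppose first that $\lambda\ge K\rho$, and apply Lemma 5(a) at $\lambda-K\rho$. By (6), $a_1(M)\le e^{-K\rho+C\rho}$, where $C$ does not depend on $K$. Fix $K$ so that this is at most $1/2$. Then $a_0(M)\ge1/2$, and (6) and Lemma 5(c) give
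$$\bar\pi_1(P)\ge\tfrac12e^{-E(\lambda-K\rho)-C\rho}\ge e^{-E(\lambda)-CR}.$$

If $1\le\lambda<K\rho$, the left side of (8) is at least $1-1/e$. The argument of Section V-B then gives $\bar\pi_1(P)\ge e^{-E(0)-CR}$. Lemma 5(c) gives $E(0)\le E(\lambda)+CR$. ∎

### D. Converse of Theorem 3

We always have $\sigma(M)\le|N|$ and $r(M)\le Cn^{3/4}$. By Lemmas 2 and 3, if $M$ is typical for $S$, then
$$|F(M\|S')-F(M_S\|S')|\le Cn^{7/8}\log(n/\varepsilon)\qquad\text{for all }S'\in\mathcal S. \tag{9}$$

In the fixed-length case, take $M\in\Omega\cap\mathcal F$ and a pair $Q$ with $F(M\|Q^0)<\lambda(Q)$. Applying (6) at $Q$ gives $a_1(M)\le1/2$. Applying it at $P$ then gives $\bar\pi_1(P)\ge e^{-F(M\|P^1)-R_\varepsilon}$.

In the sequential case, take $S\in\mathcal S$ and $Q\in\mathcal D$ with $F(M_S\|Q^0)<\lambda(Q)$. By (3) and (7), some $M$ typical for $S$ has $a_0(M)+a_1(M)\ge1/(3n)$. By (6), (9) and the type-I constraint, $a_1(M)\le1/(6n)$. Hence $a_0(M)\ge1/(6n)$, and (6) and (9) give $\bar\pi_1(P)\ge e^{-F(M_S\|P^1)-R_\varepsilon}$.

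Optimizing over $M$, or over $S$, completes the proof. ∎

## VI. Proof of Achievability

### A. Proposed tests

The fixed-length test for Theorem 2 outputs $0$ exactly when
$$G_0(\hat M)\le\lambda+C_0r(\hat M).$$

The sequential test for Theorem 1 works in rounds. Each round forms a fingerprint $\hat M$ from the next $N_i$ unused samples of each sequence $i$, and proceeds as follows.

1. If $G_0(\hat M)\le C_0r(\hat M)$, output $0$.
2. Otherwise, if $G_1(\hat M)\le C_0r(\hat M)$, output $1$.
3. Otherwise, start another round.

The first round ends at time $n$. Round $l\ge2$ ends at time $2ln$, by which time enough samples have arrived.

The analysis below remains valid if $G_\theta$ is replaced by any approximation in $[G_\theta-C,G_\theta]$. To allow for this, we use $2C_0$ when bounding the probability of a wrong acceptance.

For Theorem 3, the fixed-length test outputs $0$ exactly when $\hat M\in\Omega$. The sequential test uses the same rounds. It outputs $0$ if $\hat M$ is typical for some $S\in\mathcal S$ with $M_S\in\Omega$. Failing that, it outputs $1$ if $\hat M$ is typical for some other $S\in\mathcal S$. Otherwise it continues.

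### B. Performance analysis

*1) Expected stopping time.* In either sequential test, a round ends with a decision whenever $\hat M$ is typical for the true source. For the first test this uses Lemma 1(c). By (3), a round is inconclusive with probability at most $n^{-3}$. Therefore
$$\mathbb E\tau\le n+\sum_{l\ge2}2ln\cdot n^{-3(l-1)}\le n+\tfrac12 .$$
The total error probability is at most twice the probability of an error in one round.

*2) Errors in Theorems 1 and 2.* The type-I bound of Theorem 2 follows from Lemma 1(c) and (3). By symmetry, all the other exponent bounds follow from
$$\mathbb P_{P^1}\{G_0(\hat M)\le\lambda+2C_0r(\hat M)\}\le e^{-E(\lambda)+CR}\qquad(\lambda\ge0). \tag{10}$$
By (3), it suffices to show that each $M$ in this event satisfies
$$F(M\|P^1)\ge E(\lambda)-CR+C_0r(M).$$

Suppose $\sigma(M)>Kb$. Lemma 2 gives $F(M\|P^1)\ge c\sigma(M)-Cm$. For a large constant $K$, this exceeds $E(\lambda)+C_0r(M)$ by (5).

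Suppose instead that $\sigma(M)\le Kb$. Then $r(M)\le C\rho$, so (2) and Lemma 5(c) give
$$F(M\|P^1)\ge E(\lambda+C\rho)\ge E(\lambda)-CR.$$
As $r(M)\le CR$, this proves (10).

*3) Reliability.* Let $P$ be separated by the symbol $x$, write $m=m(P)$, and take $\theta=1$. The other case is symmetric. By (3) and the binomial Chernoff bound, with probability at least $1-7n^{-3}$ the fingerprint is typical for $P^1$ and $j=J(x)$ satisfies $(\sqrt{j_i}-\sqrt{u_{x,i}})^2\le3\log n$ for all $i$.

On this event, Lemma 2 gives $r(\hat M)\le Cm^{3/4}$. Since $m\ge\log^2n$, we also have
$$g(j)\ge cn\big(\sqrt{j_*/N_*}-\sqrt{j_0/N_0}\big)^2\ge cm^{4/5}.$$
Put $\varphi=k\hat M$ and $p=\nu\Pi$, for any $\nu$ on $\mathcal C_0$. Every summand in
$$kD(\hat M\|p)=\sum_{j'}\Big(\varphi_{j'}\log\frac{\varphi_{j'}}{kp(j')}-\varphi_{j'}+kp(j')\Big)$$
is nonnegative. Keep only $j'=j$, and use (4), $\varphi_j\ge1$ and $\log k\le\sqrt m$. This gives
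$$G_0(\hat M)\ge cm^{4/5}-\log k-1>2C_0r(\hat M).$$
Hence $\pi_1(P)\le14n^{-3}\le n^{-2}$.

*4) Computation.* We approximate $G_0(\hat M)$, and $G_1$ is treated in the same way. Write points of $\mathcal C_0$ as $v=(N_*p,N_0p,N_1q)$. Consider the map
$$p\mapsto\min\{p,1\}+\frac1{nk},\qquad q\mapsto\min\{q,1\}+\frac1{nk}. \tag{11}$$
For $j\le N$, the truncation does not decrease $\Pi_v(j)$, and the shift multiplies it by at least $e^{-C/k}$. Rounding $p,q$ down to integer powers of $1+1/n$ then multiplies it by at least $e^{-|j|/n}$.

At an additive cost $C$, we may thus restrict $\nu$ to a grid of $T=O(n^2\log^2(nk))$ points. Mixing in the uniform law on the grid with weight $1/k$ costs at most $2$. It remains to minimize a convex sum of at most $|N|+1$ terms over probability vectors with entries at least $1/(kT)$. Its partial derivatives there are bounded by $k^2T$. The ellipsoid method [23] reaches additive accuracy $1$ in time polynomial in $T$ and $\log k$, hence in $n$. Subtracting a constant gives the required approximation.

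*5) Errors in Theorem 3.* In the fixed-length test, output $1$ implies $F(\hat M\|P^0)\ge\lambda(P)$, and output $0$ implies $F(\hat M\|P^1)\ge E_{\rm fix}(P)$. In the sequential test, the same inequalities hold with $M_S$ in place of $\hat M$ and $E_{\rm seq}$ in place of $E_{\rm fix}$. They transfer to $\hat M$ by (9). In both cases (3) gives the stated bounds. ∎

## VII. Discussion

### A. Very small probabilities

The tests in Theorems 1 and 2 do not depend on $\Lambda$. For an arbitrary pair $P$, let $\tilde P_\theta=(1-1/n)P_\theta+1/(nk)$. Every event in one round is at most $C$ times as likely under $P$ as under $\tilde P$. The upper bounds for $\tilde P$, which has $\Lambda\le\log(n^2k)$, therefore also apply to $P$.

### B. Comparison with previous tests

Under any mixture over $\mathcal C_0$, the count $J_*$ given $(J_*+J_0,J_1)$ is binomial. By the chain rule, $G_0$ is the sum of two terms. One measures the departure from this binomial law. The other measures the departure of $(J_*+J_0,J_1)$ from a Poisson mixture.

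Gutman's statistic $\sum_xg(J(x))$ charges each symbol separately for an uneven split. When counts are bounded, uneven splits are ordinary, and the charges add up to order $n$ even under the true hypothesis. The statistic $G_0$ charges only for an unusual distribution of the splits.

### C. What remains open

We have not optimized the remainders, and the bounds say little when the exponent is smaller than $R(P)$. The tests for Theorem 3 are not claimed to be computationally efficient. We also do not treat the semi-sequential setups of [6]. There one sequence can be sampled long enough to identify individual symbols, so the fingerprint no longer summarizes the data.

## VIII. Conclusion

The convex program (2) gives the optimal error exponents of fixed-length and fully sequential universal classification, from fixed alphabets to nearly quadratic ones. It reduces to the Gutman and Rényi exponents on sublinear alphabets and differs from them on linear ones. Sequential sampling removes the trade-off even when the training data are far too few to learn the distributions.

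## Appendix A: Proofs of the Fingerprint Lemmas

### A. Proof of Lemma 1

(a) A fingerprint is determined by the numbers $\varphi_j=kM(j)$ with $|j|\ge2$, because its mass and mean determine the rest. For $s\ge1$ and $0<t\le1$, the number of nonnegative integer arrays $(\varphi_j)_{|j|\ge2}$ with $\sum|j|\varphi_j\le s$ is at most
$$e^{ts}\prod_{j\ne0}(1-e^{-t|j|})^{-1}=\exp\Big\{ts+\sum_{l\ge1}\frac{(1-e^{-tl})^{-3}-1}{l}\Big\}\le e^{ts+Ct^{-3}}.$$
Taking $t=s^{-1/4}$ gives $e^{Cs^{3/4}}$. With $C_0=C+2$, the sum in (a) is at most $\sum_{s\ge0}\exp\{-2(s+\log^2n)^{3/4}\}\le n^{-5}$.

(b) Let $q$ be the probability of $M$ when the $J(x)$ are independent with laws $\Pi_{u_x}$. Conditioning on $\sum_xJ(x)=N$ gives the actual law. This event contains $\{\hat M=M\}$ and has probability at least $cn^{-3/2}$. Hence
$$q\le\mathbb P_S\{\hat M=M\}\le n^2q.$$
Conditioned on $\hat M=M$, the Poisson product law has divergence $-\log q$ from the unconditioned law, and its marginals average to $M$. Divergence from a product law is at least the sum of the marginal divergences. Thus $-\log q\ge F(M\|S)$.

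For the other direction, we use the inequality
$$\operatorname{per}A\ge\frac{k!}{k^k}\exp\sum_{x,y}\Gamma_{xy}\log\frac{A_{xy}}{\Gamma_{xy}}, \tag{12}$$
valid for nonnegative $A$ and doubly stochastic $\Gamma$ of order $k$. To see it, first let $A$ be positive. Sinkhorn's theorem [24] writes $A=D_1\Gamma'D_2$, with $D_1,D_2$ positive diagonal and $\Gamma'$ doubly stochastic. The sum in (12) is then at most $\log\det(D_1D_2)$, and $\operatorname{per}\Gamma'\ge k!/k^k$ by the Egorychev–Falikman theorem [25]. A limit gives the general case.

List the $k$ atoms of $M$ as $j(1),\dots,j(k)$ and put $A_{xy}=\Pi_{u_x}(j(y))$. Then $q=\operatorname{per}A/\prod_j\varphi_j!$. For any $(W_x)$ with average $M$, the matrix $\Gamma_{xy}=W_x(j(y))/\varphi_{j(y)}$ is doubly stochastic. So (12) yields
$$q\ge\kappa\,e^{-F(M\|S)},\qquad \kappa=\frac{\chi(k)}{\prod_j\chi(\varphi_j)},\qquad \chi(l)=\frac{l!\,e^l}{l^l}.$$
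The function $\chi$ is increasing and $\chi(l)\le(1+l)^2$. Thus $\chi(k)\ge\chi(\varphi_0)$, and the three terms with $|j|=1$ contribute at most $Cn^6$ to the denominator. The product $\prod_{|j|\ge2}(1+\varphi_j)$ counts the arrays dominated by $\varphi$, so it is at most $e^{C\sigma(M)^{3/4}}$ by the count in (a). Hence $\kappa\ge e^{-Cr(M)}$.

(c) Convexity gives $F(M\|Q^\theta)\ge kD(M\|M_{Q^\theta})\ge G_\theta(M)$.

Conversely, take $\nu$ within $1$ of the infimum defining $G_\theta(M)$. Draw $v_x$ independently from $\nu$, and then draw $J(x)$ from $\Pi_{v_x}$. The probability of $M$ is exactly $\kappa e^{-kD(M\|\nu\Pi)}$. Some realization $(v_x)$ gives at least this probability, and its three coordinate sums are necessarily positive. Conditioning on the totals $N$ can only increase the probability of $M$. It produces the sampling law of a source $Q^\theta$, because every $v_x$ lies in $\mathcal C_\theta$. The upper bound in (b) completes the proof. ∎

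### B. Proof of Lemma 2

The function $\psi$ is $2$-Lipschitz, which gives the first inequality. By Kantorovich duality,
$$d(M,M')=k\sup_f(\mathbb E_Mf-\mathbb E_{M'}f)$$
over $1$-Lipschitz $f$. Since $M$ and $M'$ have the same mean, we may subtract from $f$ the affine function that agrees with it on $\{|j|\le1\}$. The new $f$ is $2$-Lipschitz and satisfies $|f|\le2\psi$. This gives the second inequality.

For any $2$-Lipschitz $f$ with $|f|\le2\psi$, and any $|z|\le1$, we claim that
$$\log\mathbb E_{\Pi_u}e^{zf}\le z\,\mathbb E_{\Pi_u}f+Cz^2\,\mathbb E_{\Pi_u}\psi. \tag{13}$$
If $|u|\le1$, use $e^{zf}\le1+zf+z^2f^2e^{|f|}$ together with $\mathbb E[\psi^2e^{2\psi}]\le C|u|^2\le C\,\mathbb E\psi$.

Now let $|u|>1$. If $Y,Y'$ are independent Poisson variables of mean $t$ and $h$ is $2$-Lipschitz, symmetrization gives
$$\mathbb Ee^{z(h(Y)-\mathbb Eh(Y))}\le\mathbb E\cosh\big(2z(Y-Y')\big)=e^{2t(\cosh2z-1)}\le e^{Ctz^2}.$$
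Apply this to one coordinate at a time and use $|u|\le C\,\mathbb E\psi$. This proves (13).

The Donsker–Varadhan inequality states that $D(W\|\Pi_u)\ge\mathbb E_Wzf-\log\mathbb E_{\Pi_u}e^{zf}$. Summing it over $x$ and using (13) gives $d(M,M_S)\le F/z+Cz\sigma(S)$ for $0<z\le1$. Optimizing $z$ proves the transport bound. The last two claims follow from $|\sigma(M)-\sigma(S)|\le2d(M,M_S)\le\frac12\sigma(S)+CF$. ∎

### C. Proof of Lemma 3

Put $\iota(u,j)=-\log\Pi_u(j)$. Let $\xi$ be a random element that determines an intensity vector $U$, and let $J$ have finite mean. Define
$$\Psi(\xi,J)=k\big(\mathbb E\,\iota(U,J)-H(J|\xi)\big)=kD(P_{J|\xi}\|\Pi_U\mid P_\xi).$$
Then $F(M\|S)$ is the infimum of $\Psi(\xi,J)$ with $\xi$ uniform on $\mathcal X$, $U=u_\xi$, and $J\sim M$.

We show that if $|\log U_i|\le C\Lambda$ for all $i$ and $k\,\mathbb E|J'|^2\le Cn^2$, then
$$\Psi(\xi,J')\le\Psi(\xi,J)+C\Lambda\big(k\,\mathbb E|J-J'|+1\big). \tag{14}$$
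For integers $l,l'\ge0$, we have $\log(l'!/l!)\le(l'-l)_+(2\log n+l'/n^2)$. Hence
$$\iota(U,J')\le\iota(U,J)+C\Lambda|J-J'|+|J'|^2/n^2 .$$
Comparing the law of $J-J'$ with the law on $\mathbb Z^3$ proportional to $k^{-|j|}$ gives
$$H(J|\xi)-H(J'|\xi)\le H(J-J')\le\mathbb E|J-J'|\log k+12/k .$$
These two bounds prove (14).

Both kinds of $M'$ in the lemma satisfy $k\,\mathbb E_{M'}|J'|^2\le2|N|^2$. Applying (14) with an optimal coupling proves the lemma. ∎

### D. Proof of Lemma 4

First, $G_0(M)$ is the infimum of $\Psi(V,J)$ over joint laws with $U=V\in\mathcal C_0$ and $J\sim M$. Data processing gives one inequality. For the other, given $\nu$, draw $J\sim M$ and then draw $V$ from its posterior under $\nu(dv)\Pi_v(j)$. The chain rule gives $\Psi(V,J)\le kD(M\|\nu\Pi)$.

We may therefore take $(\xi,V,J)$ on one probability space, with $J\sim M$,
$$\Psi(\xi,J)\le F(M\|S)+1,\qquad\Psi(V,J)\le G_0(M)+1.$$

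*Step 1: averaging the large counts.* Set
$$L=(\sigma(M)+1)^{1/5},\qquad t_x=\mathbb E\big[|J|\mathbb 1\{|J|>L\}\mid\xi=x\big],\qquad w_x=\min\{1,t_x/L\}.$$
Since $w_x\ge\mathbb P(|J|>L\mid\xi=x)$, extra randomness gives an event $B\supseteq\{|J|>L\}$ with $\mathbb P(B\mid\xi=x)=w_x$. Then
$$w:=k\,\mathbb P(B)\le\sigma(M)/L\le L^4.$$
When $w_x>0$, put $y_x=\mathbb E[J\mid\xi=x,B]$. If $w_x<1$, then $|y_x|\le(t_x+Lw_x)/w_x=2L$. If $w_x=1$, then $y_x\le k\,\mathbb EJ=N$. As $2L\le\min_iN_i$, we have $y_x\le N$ in both cases.

Define $(V',J')=(v(y_\xi),\lfloor y_\xi\rfloor)$ on $B$, and $(V',J')=(V,J)$ off $B$. Then $J'\le N$.

*Step 2: the cost of averaging.* For $v,y\le N$, Stirling's formula gives $\iota(v,\lfloor y\rfloor)\le\ell(v,y)+C\log n$. Jensen's inequality gives
$$\ell(u_x,y_x)\le\mathbb E[\iota(u_x,J)\mid\xi=x,B],\qquad \ell(v(y_x),y_x)=g(y_x)\le\mathbb E[\iota(V,J)\mid\xi=x,B].$$
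Thus the term $k\,\mathbb E\iota$ grows by at most $Cw\log n$ in each of the two functionals.

For the entropy terms, let $Z$ equal $J$ on $B$ and a dummy symbol off $B$. Since $\mathbb E[J\mid B]\le N$,
$$kH(Z)=kH(\mathbb 1_B)+wH(J\mid B)\le w\log k+1+Cw\log n.$$
For $\zeta=\xi$ or $\zeta=V$,
$$H(J|\zeta)\le H(Z)+\mathbb P(B^c)H(J\mid\zeta,B^c).$$
Nothing was changed off $B$, so the last term is at most $H(J'|\xi)$ or $H(J'|V')$, respectively. Each functional has therefore grown by at most $C\Lambda L^4$.

Now apply the map (11) to $V'$, obtaining $V''$. This raises $k\,\mathbb E\iota$ by at most $C$ and cannot lower the conditional entropy. It also ensures $|\log V''_i|\le C\Lambda$.

*Step 3: rounding the small counts.* Let $M'$ be the law of $J'$. For $|j|>2L$, only symbols with $w_x=1$ contribute to $M'(j)$, so $kM'(j)$ is an integer. For each $j$ with $0<|j|\le2L$, move the fractional part of $kM'(j)$ to the origin. This moves $M'$ by at most $CL^4$ in the distance $d$.

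The result consists of $k$ atoms of mass $1/k$. Their sum $N'$ satisfies $N'\le N$ and $|N-N'|\le3w+CL^4$. Adding $N-N'$ to one atom gives a fingerprint within distance $CL^4$ of $M'$. Applying (14) with $\xi$, and again with $V''$, completes the proof. ∎

## Appendix B: Proofs of the Comparison Results

The set of mixtures $\nu\Pi$ with $\nu$ on $\mathcal C_0$ is closed in total variation. Indeed, if $\nu_l\Pi$ converges, then $(\nu_l)$ is tight, and each $\Pi_v(j)$ is bounded and continuous in $v$. By Pinsker's inequality, $G_0(M)=0$ exactly when $M$ is such a mixture.

### A. Proof of Proposition 1

By symmetry, take $\theta=1$. Put $a=N_*/(N_*+N_0)$. Given $j$, form $t=j_*+j_0$ weights, of which $j_*$ equal $1-a$ and $j_0$ equal $-a$. If $t\ge2$, let $f(j)$ be $t$ times the average product of two weights with distinct indices. Otherwise let $f(j)=0$. Then $|f(j)|\le|j|$.

Under $\Pi_v$, conditionally on $t$, the weights may be taken i.i.d. with mean $\delta=v_*/(v_*+v_0)-a$. Hence $\mathbb E[f\mid t]=\delta^2Y$, where $Y=t\,\mathbb 1\{t\ge2\}$. In particular, $\mathbb E_Mf=0$ whenever $G_0(M)=0$.

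Changing one weight changes $f$ by at most $2$. The bounded differences inequality [26] therefore gives
$$\mathbb E[e^{-zf}\mid t]\le\exp\{(-z\delta^2+z^2/2)Y\}.$$
Apply (13) to $\psi$ with intensity $(v_*,v_0,0)$. For $0\le z\le1$, this yields
$$\log\mathbb E_{\Pi_v}e^{-zf}\le(-z\delta^2+Cz^2)\,\mathbb EY.$$
At $v=u_x$, we have $\mathbb EY\asymp\omega_x$ and $|\delta|\asymp|\Delta_x|$. The Donsker–Varadhan inequality now gives
$$E_1(P,0)\ge cz\sum_x\omega_x\Delta_x^2-Cz^2\sum_x\omega_x .$$
Take $z$ to be a small constant times $\sum_x\omega_x\Delta_x^2/\sum_x\omega_x$. ∎

### B. Proof of Proposition 2

For $S=(Q,Q_0,P_1)$, take each $W_x$ to be Poisson with the intensity of $S$ at $x$. This gives
$$F(M_S\|P^1)\le nD(Q\|P_1)+N_0D(Q_0\|P_0).$$
The same choice, compared with the sources $(\bar Q,\bar Q,P_1)$, gives $G_0(M_S)\le n\,\mathrm{GJS}(Q_0,Q)$. Hence $E_1(P,\lambda)\le n\,e_G(\lambda/n)$.

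Conversely, let $(W_x)$ be feasible, with average $M$. Its means $s_x$ are the intensities of a source $(Q,Q_0,Q_1)$. The Donsker–Varadhan inequality for linear functions gives
$$\sum_xD(W_x\|\Pi_{u_x})\ge\sum_x\ell(u_x,s_x)\ge nD(Q\|P_1)+N_0D(Q_0\|P_0).$$
Geometric laws maximize entropy at a given mean, so $kH(M)\le nh$, where $h=C\frac kn\log\frac{en}k$. By (4) and convexity of $g$,
$$\lambda\ge G_0(M)\ge\sum_xg(s_x)-kH(M)\ge n\,\mathrm{GJS}(Q_0,Q)-nh.$$
Thus $E_1(P,\lambda)\ge n\,e_G(\lambda/n+h)$. Since $e_G$ is convex, it remains to bound $e_G(0)-e_G(h)$.

Let $\bar Q\propto P_0^{\alpha_n/(1+\alpha_n)}P_1^{1/(1+\alpha_n)}$ and $f_\theta=\log(\bar Q/P_\theta)$. Then $f_1+\alpha_nf_0\equiv e_G(0)$, so
$$D(Q\|P_1)+\alpha_nD(Q_0\|P_0)\ge\mathbb E_Qf_1+\alpha_n\mathbb E_{Q_0}f_0\ge e_G(0)-\|Q-Q_0\|_1\max_x\Big|\log\frac{P_0(x)}{P_1(x)}\Big|.$$
If $\mathrm{GJS}(Q_0,Q)\le h$, Pinsker's inequality gives $\|Q-Q_0\|_1\le C\sqrt h$. ∎

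### C. Proof of Proposition 3

We begin with a necessary condition for optimality. Suppose $(W_x)$ minimizes $\sum_xD(W_x\|\Pi_{u_x})$ among families with average $M$, at a finite value. Exchanging a small mass between two symbols and two count vectors preserves $M$. Such exchanges show that $W_x(j)>0$ whenever $M(j)>0$, since $t\log t$ has derivative $-\infty$ at zero. They then show that
$$\frac{W_x(j)\,\Pi_{u_x}(j')}{W_x(j')\,\Pi_{u_x}(j)}$$
does not depend on $x$, for $j,j'$ in the support of $M$.

Every $M\in\mathcal M$ with $G_0(M)=0$ charges both $(1,0,0)$ and $(0,1,0)$. A minimizer for $E_1(P,0)$ therefore cannot satisfy
$$N_0W_x(1,0,0)=N_*W_x(0,1,0)\qquad\text{for all }x, \tag{15}$$
because $P_0/P_1$ would then be constant. The same argument applies with the last coordinate deleted.

(a) Positivity follows from Proposition 1. With $\bar Q$ as in the preceding proof, the Poisson laws of the source $(\bar Q,\bar Q,P_1)$ are feasible and have cost $n\,e_G(0)$. They satisfy (15), so they are not optimal.

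(b) We have $F(M_{P^1}\|P^1)=0$ and $G_0(M_{P^1})<\infty$. Mix any point feasible at $0$ with $M_{P^1}$, using a small weight $t>0$ determined by $\lambda$. Convexity gives $E_1(P,\lambda)\le(1-t)E_1(P,0)$.

(c) Sublevel sets of $D(\cdot\|\Pi_u)$ are compact in total variation, and $J$ is uniformly integrable on them. Since the set of mixtures is closed, $E_1(P,0)$ has a minimizer $(W_x)$. Its marginals $W_x'$ on the first two coordinates are feasible for $E_1'(P)$.

Suppose $E_1(P,0)\le E_1'(P)$. By the chain rule, $(W_x')$ is then optimal and $W_x=W_x'\otimes\mathrm{Poi}(N_1P_1(x))$. The average of the $W_x$ is a mixture over $\mathcal C_0$, so for every $l\ge0$,
$$\sum_x\big(N_0W_x'(1,0)-N_*W_x'(0,1)\big)\,e^{-N_1P_1(x)}\,\big(N_1P_1(x)\big)^l=0 .$$
The values $P_1(x)$ are distinct, so the Vandermonde determinant forces every coefficient to vanish. This is (15) for $(W_x')$, a contradiction.

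(d) Splitting repeats each intensity vector $t$ times and leaves $\mathcal M$ and the cones unchanged. It multiplies $G_0$ by $t$. It also multiplies $F$ by $t$, because averaging $W_x$ over the copies of a symbol cannot increase the cost. The Rényi divergence is unchanged. ∎
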